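\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fl}{\mathcal{F}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\sqr}{\square_n}
\newcommand{\Lc}{\tilde L}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\crn}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}

\begin{document}

\title{A characterization of tight pairs of permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two permutations $x\le w$ form a tight pair if the values shared by their rank functions force a permutation to lie below $w$ in the Bruhat order. Lapid proved that this happens when the Schubert variety $X_w$ is smooth along the cell $Y_x$. We determine all tight pairs. Tightness is equivalent to a local property of $X_w$ along $Y_x$, to a condition on commuting transpositions in the interval $[x,w]$, and to the avoidance of an explicit list of interval patterns. This contains both Lapid's theorem and the Gasharov--Reiner description of the Schubert varieties defined by inclusions.
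\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Fl_n$ be the variety of complete flags $V_0\subset V_1\subset\dots\subset V_n$ in $\C^n$. The rank function of a permutation $w\in S_n$ is
\[
r_w(i,j)=\#\{k\le i:w(k)\le j\},\qquad 0\le i,j\le n.
\]
The Schubert variety $X_w\subset\Fl_n$ is defined by the inequalities
\begin{equation}\label{eq: cond}
\dim(V_i\cap\C^j)\ge r_w(i,j),
\end{equation}
and the Schubert cell $Y_w$ by the corresponding equalities. We have $Y_x\subset X_w$ exactly when $r_x\ge r_w$, that is, when $x\le w$ in the Bruhat order.

Following Lapid \cite{La}, call a pair $(w,x)$ with $x\le w$ \emph{tight} if $y\le w$ for every $y\in S_n$ such that $r_y=r_w$ at all the points where $r_x=r_w$. The main theorem of \cite{La}, which was needed in \cite{LM}, asserts that $(w,x)$ is tight if $X_w$ is smooth along $Y_x$. The converse is false. Indeed, $(w,e)$ is tight precisely when $X_w$ is defined by inclusions, and by Gasharov--Reiner \cite{GR} (see also \cite{Sj}) this means that $w$ avoids $4231$, $35142$, $42513$ and $351624$. The singular variety $X_{3412}$ is an example.

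Our main result gives necessary and sufficient conditions for an arbitrary pair.

\begin{theorem}\label{thm: intro}
The following conditions on $x\le w$ in $S_n$ are equivalent.
\begin{enumerate}
\item The pair $(w,x)$ is tight.
\item In a neighborhood of $Y_x$, the set $X_w$ is defined by those inequalities \eqref{eq: cond} for which $r_w(i,j)=r_x(i,j)$.
\item If $u\ge x$ and $t,t'$ are disjoint transpositions such that $u<ut\le w$ and $u<ut'\le w$, then $utt'\le w$.
\item There is no $z\in[x,w]$ such that $w$ and $z$ agree outside some set of positions and their patterns on that set form one of the pairs
\begin{gather*}
\left\{\begin{array}{l}
k+l,\ k,\dots,2\mid k+l-1,\dots,k+1,\ 1\\
k,\dots,1\mid k+l,\dots,k+1
\end{array}\right.\qquad(k,l\ge2),\\
\left\{\begin{array}{l}
k+2,\ k,\dots,2\mid k+l+2,\ 1\mid k+l+1,\dots,k+3,\ k+1\\
k,\dots,1\mid k+2,\ k+1\mid k+l+2,\dots,k+3
\end{array}\right.\quad(k,l\ge1,\ k+l\ge3),\\
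\left\{\begin{array}{l}
3\mid5,1\mid6,2\mid4\\
1\mid3,2\mid5,4\mid6.
\end{array}\right.
\end{gather*}
\end{enumerate}
\end{theorem}

Here the upper line is the pattern of $w$ and the dots denote decreasing, possibly empty, runs of consecutive integers. The bars mark the blocks introduced in \S\ref{sec: statement}.

The pairs in the first two families describe components of the singular locus of $X_w$, which was determined by Billey--Warrington \cite{BW}, Cortez \cite{Co}, Kassel--Lascoux--Reutenauer \cite{KLR} and Manivel \cite{Ma}. The remaining components of the singular locus do not obstruct tightness, and there is exactly one further obstruction. In Theorem \ref{thm: comp} we list the irreducible components of the locus where tightness fails. We also obtain a test for tightness which takes $O(n^4)$ operations.

For $x=e$, the equivalence of (1) and (4) is the theorem of Gasharov--Reiner. If $X_w$ is smooth along $Y_x$ then (2) follows by comparing tangent spaces. Together with the short argument of \S\ref{sec: local}, this gives a new proof of Lapid's theorem, and condition (2) supplies the geometric interpretation asked for in \cite{La}. Condition (2) may also be regarded as a local form of being defined by inclusions. \'Ulfarsson and Woo \cite[\S7]{UW} asked for such a notion in terms of $K$-polynomials, which we do not consider here.

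Several ingredients come from earlier work. Our notation, and the method of propagating rank inequalities across empty rectangles, are taken from \cite{La}. To show that this method succeeds whenever (2) holds we use an explicit form of Deodhar's lift \cite{De}. Condition (3) is a variant of Hultman's criterion for rational smoothness by broken rhombi \cite[Theorem 5.3]{Hu}, restricted to commuting reflections and to an interval. The language of interval patterns is due to Woo--Yong \cite{WY}.

\section{Statement of main result}

\subsection{Notation and preliminaries}
We use \cite{BB} as a reference for the Bruhat order and write $\ell$ for the length function. The indicator function of a set $A$ is $\one_A$.

Let $\sqr=\{0,\dots,n\}^2$. A point $p=(i,j)$ has row $\row p=i$ and column $\col p=j$. For $q=(i',j')$ we write $p\le q$ if $i\le i'$ and $j\le j'$, and $p<q$ if \emph{both} inequalities are strict. Put
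\[
[p,q)=\{s:p\le s<q\},\qquad(p,q]=\{s:p<s\le q\},\qquad\crn pq=(\row p,\col q).
\]
For $w\in S_n$ let $\Gamma_w=\{(i,w(i)):1\le i\le n\}$ and
\[
\Delta_w(p,q)=\Delta_w(q,p)=r_w(p)+r_w(q)-r_w(\crn pq)-r_w(\crn qp).
\]
If $p\le q$ then $\Delta_w(p,q)=\#(\Gamma_w\cap(p,q])\ge0$.

By a \emph{pair} we mean $\Sigma=(w,x)$ with $x\le w$. We set $\ell(\Sigma)=\ell(w)-\ell(x)$, $r_\Sigma=r_x-r_w$ and
\[
L_\Sigma=\{p\in\sqr:r_\Sigma(p)=0\},\qquad\Lc_\Sigma=\sqr\setminus L_\Sigma.
\]
The set $L_\Sigma$ contains the boundary of $\sqr$, and $L_\Sigma=L_{(w,u)}\cap L_{(u,x)}$ for $u\in[x,w]$. As observed in \cite{La},
\begin{equation}\label{eq: sf}
\text{if $p\le q$ lie in $L_\Sigma$ and $\Delta_w(p,q)=0$, then $\crn pq,\crn qp\in L_\Sigma$,}
\end{equation}
because in this case $0\le\Delta_x(p,q)=-r_\Sigma(\crn pq)-r_\Sigma(\crn qp)$.

Given $a<b$ in $\Gamma_u$, let $u^{ab}$ be the permutation whose graph is obtained from $\Gamma_u$ on replacing $a,b$ by $\crn ab,\crn ba$. These are all the permutations $ut>u$ with $t$ a transposition, and
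\begin{equation}\label{eq: swap}
r_u-r_{u^{ab}}=\one_{[a,b)},\qquad\ell(u^{ab})-\ell(u)=1+2\#\{\gamma\in\Gamma_u:a<\gamma<b\}.
\end{equation}
Let $\RR_\Sigma$ be the set of all $(a,b)$ with $a<b$ in $\Gamma_x$ such that $x^{ab}\le w$, or equivalently $[a,b)\subset\Lc_\Sigma$.

Let $e_x\in Y_x$ be the coordinate flag. The tangent space of $\Fl_n$ at $e_x$ is a direct sum of lines indexed by the transpositions $t$. By Lakshmibai--Seshadri \cite{LS}, $T_{e_x}X_w$ is the sum of the lines with $xt\le w$. Its dimension is $\ell(x)+\#\RR_\Sigma$, and therefore
\begin{equation}\label{eq: ineq}
\#\RR_\Sigma\ge\ell(\Sigma).
\end{equation}
The pair $\Sigma$ is \emph{smooth} if $X_w$ is smooth at $e_x$.

Finally, if two permutations agree outside a set $J$ of positions, then they compare in the Bruhat order in the same way as their patterns on $J$. The reason is that the two differences of rank functions take the same values.

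\subsection{Symmetries}
\emph{Inversion}, $u\mapsto u^{-1}$, transposes graphs and rank functions and preserves the relations $\le$ and $<$ between points. \emph{Upending} is the map $u\mapsto w_0uw_0$, where $w_0$ is the longest permutation. It acts on the points of a graph by $(i,j)\mapsto(n+1-i,n+1-j)$ and on the arguments of $r_\Sigma$ by $(i,j)\mapsto(n-i,n-j)$. Thus it reverses the order on a graph and respects the rectangles in \eqref{eq: swap}. Both maps are automorphisms of the Bruhat order.

\subsection{Statement}\label{sec: statement}

\begin{definition}
Let $\Sigma=(w,x)$ be a pair.
\begin{enumerate}
\item $\Sigma$ is \emph{locally tight} if $y\le w$ for every $y\ge x$ such that $r_y=r_w$ on $L_\Sigma$.
\item A \emph{broken square} of $\Sigma$ consists of $u\in[x,w]$ and disjoint transpositions $t,t'$ such that $u<ut\le w$, $u<ut'\le w$ and $utt'\not\le w$.
\item The point $(i,j)$ \emph{slides} to $(i,j')$ if there is $k$ such that
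\[
(k-i)(j'-j)\ge0,\qquad(k,j),(k,j')\in L_\Sigma,\qquad\Delta_w((i,j),(k,j'))=0.
\]
$\Sigma$ is \emph{row-influential} if every point of $\Lc_\Sigma$ can be brought into $L_\Sigma$ by a sequence of slides.
\end{enumerate}
\end{definition}

Let $X_\Sigma\supset X_w$ be the reduced subvariety of $\Fl_n$ defined by \eqref{eq: cond} for $(i,j)\in L_\Sigma$. Its irreducible components are Schubert varieties, and each of them either contains $Y_x$ or misses it. For $y\ge x$, the inclusion $X_y\subset X_\Sigma$ means that $r_y=r_w$ on $L_\Sigma$. Hence local tightness says that $X_w$ is the only component of $X_\Sigma$ through $e_x$. This is condition (2) of Theorem \ref{thm: intro}.

Let $\nn=(n_1,\dots,n_s)$ be a composition of $m$ with $n_2,\dots,n_{s-1}\ge2$. It divides $\{1,\dots,m\}$ into consecutive blocks. Let $x_\nn\in S_m$ reverse each block. Let $w_\nn\in S_m$ be determined by the following two requirements: $w_\nn$ and $w_\nn^{-1}$ are decreasing on each block; $w_\nn$ sends one element of each block to each neighboring block, and all the other elements to their own block. The pairs displayed in Theorem \ref{thm: intro} are the $(w_\nn,x_\nn)$ with
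\begin{equation}\label{eq: types}
\nn=(k,l),\ \ k,l\ge2;\qquad\nn=(k,2,l),\ \ k+l\ge3;\qquad\nn=(1,2,2,1).
\end{equation}

\begin{definition}
A pair $(w,z)$ is \emph{of type $\nn$} if $w$ and $z$ agree outside a set of $m$ positions on which their patterns are $w_\nn$ and $x_\nn$. It is \emph{exact} of type $\nn$ if moreover $\ell(w)-\ell(z)=m-1$. An \emph{(exact) obstruction} is an (exact) pair of one of the types \eqref{eq: types}.
\end{definition}

For all the compositions used below, $\ell(w_\nn)-\ell(x_\nn)=m-1$. Thus exact pairs are interval pattern embeddings: by \cite[Lemma 2.1]{WY}, the interval $[z,w]$ is then isomorphic to $[x_\nn,w_\nn]$.

The following statement includes Theorem \ref{thm: intro}.

\begin{theorem}\label{thm: main}
The following conditions on a pair $\Sigma=(w,x)$ are equivalent.
\begin{enumerate}
\item[(a)] $\Sigma$ is row-influential.
\item[(b)] $\Sigma$ is tight.
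\item[(c)] $\Sigma$ is locally tight.
\item[(d)] $\Sigma$ has no broken square.
\item[(e)] There is no $z\in[x,w]$ such that $(w,z)$ is an obstruction.
\end{enumerate}
\end{theorem}

Since $L_{(w,x)}$ grows with $x$, the cells $Y_x$ for which $(w,x)$ is not tight form a closed subset of $X_w$. We call it the \emph{non-tight locus}.

\begin{theorem}\label{thm: comp}
The irreducible components of the non-tight locus of $X_w$ are the varieties $X_z$ for which $(w,z)$ is an exact obstruction.
\end{theorem}

For comparison, and for use in the proof of Theorem \ref{thm: comp}, we recall the result of \cite{BW,Co,KLR,Ma} as formulated in \cite[\S6]{WY} and \cite[Theorem 2.1]{Wo}. The components of the singular locus of $X_w$ are the $X_z$ for which $(w,z)$ is exact of one of the types
\begin{equation}\label{eq: sing}
(k,l),\ \ k,l\ge2;\qquad(k,2,l),\ \ k+l\ge3;\qquad(1,k,1),\ \ k\ge2.
\end{equation}

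\begin{remark}
If $w$ avoids $351624$, it follows that $(w,x)$ is tight if and only if all the components of the singular locus which contain $Y_x$ have type $(1,k,1)$. If $w$ avoids $3412$ then only the types $(k,l)$ occur, so that tightness is equivalent to smoothness.
\end{remark}

\begin{remark}
For $x=e$, condition (e) says that $w$ avoids $w_\nn$ for all $\nn$ in \eqref{eq: types}. Each of these contains one of $w_{(2,2)}=4231$, $w_{(1,2,2)}=35142$, $w_{(2,2,1)}=42513$ and $w_{(1,2,2,1)}=351624$. We recover the criterion of \cite{GR}.
\end{remark}

\begin{remark}
Lapid calls $\Sigma$ \emph{influential} if $\sqr$ is generated from $L_\Sigma$ by the following rule: adjoin $p$ if there is $q\in L_\Sigma$, with $p<q$ or $q<p$, such that $\Delta_w(p,q)=0$ and $\crn pq,\crn qp$ are already present. He shows that influential pairs are tight, and he treats smooth pairs by means of certain slides along columns. A row-influential pair is clearly influential. Hence, by Theorem \ref{thm: main}, every tight pair is influential. Note also that (a) is a reachability problem in each row, so it can be decided in $O(n^4)$ operations.
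\end{remark}

\begin{example}
Let $w=351624$. As $w$ avoids $321$, the only obstruction is $(w,132546)$. Thus $(w,x)$ is tight for all $x\le w$ other than $123456$, $132456$, $123546$ and $132546$. Take $x=213456$. The pair is not smooth, since $x\le321546$ and $(w,321546)$ is exact of type $(1,2,1)$. Nor does $L_\Sigma$ contain Fulton's essential set \cite{Fu}, since it misses $(3,3)$. So neither of the sufficient conditions in \cite{La} applies to this tight pair.
\end{example}

\subsection{First step}
We begin with the easy implications.

\begin{lemma}\label{lem: easy}
In Theorem \ref{thm: main} we have \textup{(a)}$\implies$\textup{(b)}$\implies$\textup{(c)}$\implies$\textup{(d)}$\implies$\textup{(e)}.
\end{lemma}

\begin{proof}
Suppose that $f=r_y-r_w$ vanishes on $L_\Sigma$. If $(i,j)$ slides to $(i,j')$ by means of $k$, then
\[
f(i,j)-f(i,j')=\Delta_y((i,j),(k,j'))\ge0.
\]
Hence (a) gives $f\ge0$, which proves (b). Trivially (b) implies (c).

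Let $(u,t,t')$ be a broken square and $y=utt'$. Write $ut=u^{ab}$ and $ut'=u^{a'b'}$. Then $r_u-r_y=\one_{[a,b)}+\one_{[a',b')}$ is supported in $\Lc_{(w,u)}\subset\Lc_\Sigma$. So $y\ge x$ and $r_y=r_u=r_w$ on $L_\Sigma$, while $y\not\le w$. Thus (c) implies (d).

For the last implication it is enough to find a broken square of $(w_\nn,x_\nn)$ for each $\nn$ in \eqref{eq: types}. There are two neighboring blocks of size at least $2$. Let $h$ be the last element of the first one. Then $r_{w_\nn}(h,h)=h-1$, so the simple reflection $s_h$ lies below $w_\nn$. Let $W_\nn$ be the group of permutations preserving each block. Since $w_\nn$ and its inverse decrease on the blocks, the lifting property \cite[Proposition 2.2.7]{BB} shows that $[e,w_\nn]$ is a union of double cosets of $W_\nn$. Take disjoint transpositions $t,t'$, each of which joins the two chosen blocks. Then $x_\nn t$ and $x_\nn t'$ exceed $x_\nn$ and belong to $W_\nn s_hW_\nn\subset[e,w_\nn]$. However, $r_{x_\nn tt'}(h,h)=h-2$, so $x_\nn tt'\not\le w_\nn$.
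\end{proof}

The next lemma shows that Theorem \ref{thm: main} contains the main theorem of \cite{La}.

\begin{lemma}\label{lem: smooth}
A smooth pair is locally tight.
\end{lemma}

\begin{proof}
Each single inequality \eqref{eq: cond} defines a Schubert variety. Hence $T_{e_x}X_\Sigma$ is contained in the sum of the lines indexed by those $t$ for which $r_{xt}\ge r_w$ on $L_\Sigma$. On $\Lc_\Sigma$ we have $r_{xt}\ge r_x-1\ge r_w$ for every $t$. It follows that $T_{e_x}X_\Sigma=T_{e_x}X_w$. If $\Sigma$ is smooth, this space has dimension $\dim X_w\le\dim_{e_x}X_\Sigma$. Then $X_\Sigma$ is smooth of dimension $\dim X_w$ at $e_x$, and $X_w$ is its only component through that point.
\end{proof}

\subsection{Statement of main technical results}
Call a pair $(w,x)$ \emph{critical} if it is not locally tight but $(w,z)$ is locally tight whenever $x<z\le w$.

\begin{proposition}\label{prop: local}
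A locally tight pair is row-influential.
\end{proposition}

\begin{proposition}\label{prop: crit}
A critical pair is an exact obstruction.
\end{proposition}

These are proved in \S\ref{sec: local} and \S\ref{sec: crit}, independently of each other. We first deduce the theorems from them.

\begin{proof}[Proof of Theorem \ref{thm: main}]
If $\Sigma$ is not locally tight then $(w,z)$ is critical for some $z\in[x,w]$. So Proposition \ref{prop: crit} gives (e)$\implies$(c). Proposition \ref{prop: local} gives (c)$\implies$(a), and Lemma \ref{lem: easy} gives the rest.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: comp}]
By Theorem \ref{thm: main} the components correspond to the critical pairs $(w,z)$, and these are exact obstructions. Conversely, let $(w,z)$ be an exact obstruction of type $\nn$ on the set of positions $J$. It is not locally tight, so there is $z'\in[z,w]$ with $(w,z')$ critical. We must show that $z'=z$.

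If $\nn\ne(1,2,2,1)$ then $X_z$ is a component of the singular locus by \eqref{eq: sing}. By Lemma \ref{lem: smooth} the singular locus contains $X_{z'}$, so $z'=z$.

Let $\nn=(1,2,2,1)$ and suppose that $z'>z$. Then $(w,z')$ is an exact obstruction with $\ell(w)-\ell(z')\le4$. Its patterns, on a set of positions $J'$, are therefore $(4231,2143)$, $(35142,13254)$ or $(42513,21435)$. In each case $w$ and $z'$ differ at every position of $J'$. Since $[z,w]$ has the same cardinality as $[x_\nn,w_\nn]$, all its elements agree with $w$ outside $J$. Hence $J'\subset J$. This is impossible, since $351624$ avoids $321$, whereas $4231$, $35142$ and $42513$ contain it.
\end{proof}

\section{Proof of Proposition \ref{prop: local}}\label{sec: local}

The idea is to lower $r_w$ by one at all the points of a given row which cannot be brought into $L_\Sigma$, and to extend the new row to a rank function as close as possible to $r_x$.

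\subsection{Extending a row}
The permutation in the next lemma is the least $y\ge x$ with a prescribed set $\{y(1),\dots,y(i)\}$, whose existence is a case of Deodhar's lemma \cite{De}. We only need the formula, which we verify directly.

\begin{lemma}\label{lem: lift}
Let $x\in S_n$ and $0\le i\le n$. Let $\rho:\{0,\dots,n\}\to\Z$ satisfy
\[
\rho(0)=0,\qquad\rho(n)=i,\qquad\rho(j)-\rho(j-1)\in\{0,1\},\qquad\rho(j)\le r_x(i,j).
\]
Then there is $y\ge x$ in $S_n$ such that $r_y(i,\cdot)=\rho$ and
\begin{equation}\label{eq: lift}
r_y(k,j)=\min_{j'}\big(r_x(k,j')+\rho(j)-\rho(j')\big),
\end{equation}
where $j'$ ranges over $\{0,\dots,j\}$ if $k\le i$ and over $\{j,\dots,n\}$ if $k\ge i$.
\end{lemma}

\begin{proof}
Put $h_k(j)=r_x(k,j)-\rho(j)$, so that the right-hand side of \eqref{eq: lift} is
\[
F(k,j)=\rho(j)+\min_{j'}h_k(j').
\]
The function $h_i$ is non-negative and vanishes at $0$ and $n$. Hence both ranges give $F(i,\cdot)=\rho$.

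We compute the boundary values. Since $h_0$ is non-increasing and $h_n$ is non-decreasing, $F(0,j)=0$ and $F(n,j)=j$. If $k\le i$ then $h_k\ge h_i-(i-k)\ge k-i=h_k(n)$. If $k\ge i$ then $h_k\ge h_i\ge0=h_k(0)$. In both cases we obtain $F(k,0)=0$ and $F(k,n)=k$.

Fix $k\ge1$. The same range of $j'$ can be used for $F(k-1,j)$ and $F(k,j)$. Let $\lambda(j)$ be the smallest element of this range at which $h_{k-1}$ attains its minimum over the range. For either kind of range, $\lambda(j)$ is non-decreasing in $j$. Now $h_k-h_{k-1}$ is the indicator function of $\{x(k),\dots,n\}$. So $F(k,j)-F(k-1,j)$ equals $1$ if $\lambda(j)\ge x(k)$ and $0$ otherwise. In view of the boundary values, this difference is the indicator function of $\{y(k),\dots,n\}$ for some $y(k)\in\{1,\dots,n\}$.

Summing, we get $F(k,j)=\#\{k'\le k:y(k')\le j\}$. As $F(n,j)=j$ for all $j$, the map $y$ is a permutation, and $F=r_y$. Taking $j'=j$ in \eqref{eq: lift} gives $r_y\le r_x$.
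\end{proof}

\subsection{Conclusion of proof}
Suppose that $\Sigma=(w,x)$ is not row-influential. Choose $i$ for which the set
\[
S=\{j:(i,j)\in\Lc_\Sigma\text{ and no sequence of slides brings $(i,j)$ into }L_\Sigma\}
\]
is nonempty, and put $\rho(j)=r_w(i,j)-\one_S(j)$. We claim that
\begin{equation}\label{eq: key}
r_x(k,j')+\rho(j)-\rho(j')\ge r_x(k,j)\quad\text{if $(k,j)\in L_\Sigma$ and $(k-i)(j'-j)\ge0$.}
\end{equation}
Since $r_x(k,j)=r_w(k,j)$, the difference between the two sides is
\[
r_\Sigma(k,j')+\Delta_w((i,j),(k,j'))+\one_S(j')-\one_S(j).
\]
The first three terms are non-negative integers. If the sum were negative, they would all vanish and $j$ would belong to $S$. Then $(i,j)$ would slide to $(i,j')$ with $j'\notin S$, contrary to the definition of $S$. This proves \eqref{eq: key}.

The cases $k=0$ and $k=n$ of \eqref{eq: key}, with $|j-j'|=1$, show that the increments of $\rho$ are $0$ or $1$. Also $0,n\notin S$ and $\rho\le r_w(i,\cdot)\le r_x(i,\cdot)$. Let $y\ge x$ be given by Lemma \ref{lem: lift}. By \eqref{eq: lift} and \eqref{eq: key} we have $r_y=r_x=r_w$ on $L_\Sigma$. On the other hand $r_y(i,j)<r_w(i,j)$ for $j\in S$, so $y\not\le w$. Thus $\Sigma$ is not locally tight.\qed

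\section{Proof of Proposition \ref{prop: crit}}\label{sec: crit}

Throughout this section $\Sigma=(w,x)$ is a critical pair. We will single out a permutation $u\in[x,w]$ and determine first $w$ and then $x$ in terms of $u$.

\subsection{Notation and auxiliary results}
To \emph{sort} a subset of $\Gamma_v$ means to rearrange the values of $v$ in the corresponding rows in decreasing order.

\begin{lemma}\label{lem: sort}
Let $\gamma\in\Gamma_v$ and let $C\subset\Gamma_v$ be an antichain of points greater than $\gamma$. Let $v'$ be obtained from $v$ by sorting $C\cup\{\gamma\}$. Then $r_v-r_{v'}$ is the indicator function of $\bigcup_{c\in C}[\gamma,c)$ and
\[
\ell(v')-\ell(v)=\#C+2\#\{\delta\in\Gamma_v:\gamma<\delta<c\text{ for some }c\in C\}.
\]
The same holds for an antichain of points smaller than $\gamma$, with $[c,\gamma)$ and $c<\delta<\gamma$ in place of $[\gamma,c)$ and $\gamma<\delta<c$.
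\end{lemma}

\begin{proof}
List $C$ as $c_1,\dots,c_s$ with increasing rows, hence decreasing columns, and put $c_0=\gamma$. We pass from $v$ to $v'$ in $s$ steps, the $h$-th of which applies \eqref{eq: swap} to the points $\crn{c_{h-1}}\gamma<c_h$. The rectangles of these steps partition $\bigcup_{c\in C}[\gamma,c)$. The points counted by \eqref{eq: swap} at step $h$ are the points $\delta$ of the statement with $\row c_{h-1}<\row\delta<\row c_h$. The last assertion follows by upending.
\end{proof}

\begin{definition}
An \emph{exit} is a triple $(u,\alpha,\beta)$ with $u\in[x,w]$ and $\alpha<\beta$ in $\Gamma_u$ such that $[\alpha,\beta)$ is contained in $\Lc_\Sigma$ and meets $L_{(w,u)}$. It is \emph{simple} if there is no $\gamma\in\Gamma_u$ with $\alpha<\gamma<\beta$.
\end{definition}

Exits exist. Indeed, there is $y\ge x$ with $y\not\le w$ and $r_y=r_x$ on $L_\Sigma$. Along a saturated chain from $x$ to $y$ the rank function does not change on $L_\Sigma$. By \eqref{eq: swap}, the first step of the chain which leaves $[x,w]$ is an exit.

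From now on we fix $u$ \emph{of maximal length} among the permutations occurring in exits.

\begin{lemma}\label{lem: exit}
If $(u,\alpha,\beta)$ is an exit and $(a,b)\in\RR_{(w,u)}$, then $b=\alpha$ or $a=\beta$.
\end{lemma}

\begin{proof}
Assume otherwise. Let $v=u^{ab}\le w$ and pick $p\in[\alpha,\beta)\cap L_{(w,u)}$. Then $p\in L_{(w,v)}$ and $p\notin[a,b)$. We will find $\alpha',\beta'\in\Gamma_v$ with $\alpha\le\alpha'\le p<\beta'\le\beta$. Then $(v,\alpha',\beta')$ is an exit, contrary to the choice of $u$.

If $a\ne\alpha$ and $b\ne\beta$, take $\alpha'=\alpha$ and $\beta'=\beta$. If $a=\alpha$ then $p\ge a$ and $p\not<b$. So $b\ne\beta$, and one of the points $\crn ab,\crn ba$ is $\le p$. Take this point for $\alpha'$ and let $\beta'=\beta$. If $b=\beta$ then $p<b$ and $p\not\ge a$. So $a\ne\alpha$, and one of $\crn ab,\crn ba$ is $>p$. Take this point for $\beta'$ and let $\alpha'=\alpha$.
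\end{proof}

If $(u,\alpha,\beta)$ is an exit and $\alpha<\gamma<\beta$ with $\gamma\in\Gamma_u$, then $(\alpha,\gamma)\notin\RR_{(w,u)}$ by the lemma, so $(u,\alpha,\gamma)$ is again an exit. Thus $u$ occurs in a simple exit. Let $(u,\alpha,\beta)$ be \emph{any} simple exit, and put
\begin{gather*}
A=\{a:(a,\alpha)\in\RR_{(w,u)}\},\qquad B=\{b:(\beta,b)\in\RR_{(w,u)}\},\\
R=[\alpha,\beta),\qquad D=\bigcup_{a\in A}[a,\alpha)\cup\bigcup_{b\in B}[\beta,b).
\end{gather*}

\subsection{Determination of $w$}

\begin{lemma}\label{lem: w}
The sets $A$ and $B$ are antichains, and $w$ is obtained from $u$ by sorting $A\cup\{\alpha\}$ and sorting $B\cup\{\beta\}$. Moreover, $r_u-r_w=\one_D$ and $\ell(w)-\ell(u)=\#A+\#B$.
\end{lemma}

\begin{proof}
If $a<a'$ were in $A$ then $(a,a')\in\RR_{(w,u)}$, which is excluded by Lemma \ref{lem: exit}. The same applies to $B$. Let $v$ be the result of the two sortings. By Lemma \ref{lem: sort}, $r_u-r_v=\one_D$. Since $D\subset\Lc_{(w,u)}$ we have $v\le w$. By Lemmas \ref{lem: sort} and \ref{lem: exit} and by \eqref{eq: ineq},
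\[
\ell(v)-\ell(u)\ge\#A+\#B=\#\RR_{(w,u)}\ge\ell(w)-\ell(u).
\]
Hence $v=w$ and equality holds throughout.
\end{proof}

Since $R$ is disjoint from $D$ and contained in $\Lc_\Sigma$, we conclude that
\begin{equation}\label{eq: R}
R\subset L_{(w,u)}\cap\Lc_{(u,x)}.
\end{equation}

\subsection{Determination of $x$}
Write $\alpha=(i_1,j_1)$ and $\beta=(i_2,j_2)$. As the exit is simple, $\Gamma_u$ is the disjoint union of the four sets
\begin{align*}
\Gamma^-&=\{\gamma\in\Gamma_u:\gamma<\beta\},&
\Gamma^{\nearrow}&=\{(i,j)\in\Gamma_u:i<i_1,\ j>j_2\},\\
\Gamma^+&=\{\gamma\in\Gamma_u:\gamma>\alpha\},&
\Gamma^{\swarrow}&=\{(i,j)\in\Gamma_u:i>i_2,\ j<j_1\}.
\end{align*}
Note that $\alpha\in\Gamma^-$ and $\beta\in\Gamma^+$. Let
\[
\Omega=\{q\in\sqr:q\not<\gamma\text{ for all }\gamma\in\Gamma^-\text{ and }q\not\ge\gamma\text{ for all }\gamma\in\Gamma^+\}.
\]
Simplicity also gives $R\subset\Omega$. The set $\Omega$ is convex: if $q'\le q\le q''$ and $q',q''\in\Omega$ then $q\in\Omega$. A point of $\Omega$ is neither $<\alpha$ nor $\ge\beta$, so $\Omega$ is the union of
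\[
\Omega^{\nearrow}=\{(i,j)\in\Omega:i<i_2,\ j\ge j_1\}\quad\text{and}\quad\Omega^{\swarrow}=\{(i,j)\in\Omega:i\ge i_1,\ j<j_2\}.
\]

\begin{lemma}\label{lem: cd}
There are $c\in\Gamma^{\nearrow}$ and $d\in\Gamma^{\swarrow}$ such that, with $\mu=\crn cd$ and $\nu=\crn dc$,
\begin{enumerate}
\item the set $P=\{\gamma\in\Gamma_u:\mu<\gamma<\nu\}$ is contained in $\Gamma^-\cup\Gamma^+$;
\item the set $E=\Omega\cap[\mu,\nu)$ is contained in $\Lc_{(u,x)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $K=\Omega^{\nearrow}\cap L_{(u,x)}$ contains $(0,j_2-1)$ and $(i_1,n)$. Choose $q'=(i',j')\in K$ with $j'<j_2$ and $i'$ maximal. By \eqref{eq: R} we have $i'<i_1$. We may therefore choose $q''=(i'',j'')\in K$ with $i''>i'$ and $j''$ minimal. The maximality of $i'$ gives $j''\ge j_2$, so $q'<q''$.

The point $(i'',j')$ belongs to $\Omega^{\nearrow}$ by convexity. It does not belong to $L_{(u,x)}$, again by the maximality of $i'$. By \eqref{eq: sf}, applied to the pair $(u,x)$, there is $\gamma\in\Gamma_u\cap(q',q'']$. Since $q',q''\in\Omega$ we have $\gamma\notin\Gamma^-\cup\Gamma^+$. Since $\row\gamma\le i''<i_2$, it follows that $\gamma\in\Gamma^{\nearrow}$.

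Among the points of $\Gamma^{\nearrow}$ with row $>i'$ and column $\le j''$, let $c$ be the one with the largest row. Then no point of $\Gamma^{\nearrow}$ has both a larger row and a smaller column than $c$. By the minimality of $j''$, no point $(i,j)\in K$ satisfies $i\ge\row c$ and $j<\col c$.

By inversion we obtain $d\in\Gamma^{\swarrow}$ with the transposed properties, relative to $\Gamma^{\swarrow}$ and $\Omega^{\swarrow}$. The first properties of $c$ and $d$ give (1), and the second give (2).
\end{proof}

Note that $\mu<\alpha<\beta<\nu$, so $R\subset E$. Let $M^-$ be the set of maximal elements of $P\cap\Gamma^-$, and $M^+$ the set of minimal elements of $P\cap\Gamma^+$. Then $\alpha\in M^-$ and $\beta\in M^+$, and
\begin{equation}\label{eq: E}
[\mu,\nu)\setminus E=\bigcup_{\alpha'\in M^-}[\mu,\alpha')\ \sqcup\bigcup_{\beta'\in M^+}[\beta',\nu).
\end{equation}
The two unions are disjoint because $\beta'\le q<\alpha'$ would give $\alpha<\beta'<\alpha'<\beta$.

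Let $u'$ be obtained from $u$ by exchanging the values in the rows of $c$ and $d$. Thus $\mu,\nu\in\Gamma_{u'}$ and $u=(u')^{\mu\nu}$.

\begin{lemma}\label{lem: x}
The permutation $x$ is obtained from $u'$ by sorting $M^-\cup\{\mu\}$ and sorting $M^+\cup\{\nu\}$. Moreover, $r_x-r_u=\one_E$ and $\ell(u)-\ell(x)=\#M^-+\#M^++1$.
\end{lemma}

\begin{proof}
Let $z$ be the result of the two sortings. By \eqref{eq: swap}, \eqref{eq: E} and Lemma \ref{lem: sort}, $r_z-r_u=\one_E$. So $x\le z\le u$ by Lemma \ref{lem: cd}. The permutation $y=u^{\alpha\beta}$ satisfies $y\ge z$ and $y\not\le w$. Also $r_y=r_z$ outside $E$, and in particular on $L_{(w,z)}$. Thus $(w,z)$ is not locally tight. As $\Sigma$ is critical, $z=x$.

The points removed or created by the first sorting are all $<\beta$, so none of them is greater than a point of $M^+$. Lemma \ref{lem: sort} therefore gives
\[
\ell(x)-\ell(u')=\#M^-+\#M^++2(\#P-\#M^--\#M^+).
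\]
By \eqref{eq: swap}, $\ell(u)-\ell(u')=1+2\#P$. The length formula follows.
\end{proof}

The corners $(\row c,\col c-1)$ and $(\row d-1,\col d)$ of $[\mu,\nu)$ lie in $\Omega$. Hence $[\mu,\nu)$ is the smallest rectangle containing $E=\Lc_{(u,x)}$. In particular,
\begin{equation}\label{eq: indep}
\text{$\mu$, $\nu$ and $P$ are the same for all simple exits $(u,\alpha,\beta)$ with the given $u$.}
\end{equation}

\subsection{Conclusion of proof}
It remains to find the relative position of the points which we have moved.

\begin{lemma}\label{lem: pos}
The following statements hold.
\begin{enumerate}
\item $\alpha'<\beta'$ for all $\alpha'\in M^-$ and $\beta'\in M^+$.
\item If $A\ne\emptyset$ then $M^-=\{\alpha\}$ and $a<\mu$ for all $a\in A$. If $B\ne\emptyset$ then $M^+=\{\beta\}$ and $b>\nu$ for all $b\in B$.
\item If $A$ and $B$ are both nonempty then $\#A=\#B=1$.
\end{enumerate}
\end{lemma}

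\begin{proof}
Let $\alpha'\in M^-$. Since $M^-$ and $M^+$ are antichains, \eqref{eq: E} gives $[\alpha',\beta)\subset E\subset\Lc_\Sigma$. This rectangle contains the point $\beta-(1,1)$ of $R\subset L_{(w,u)}$. Hence $(u,\alpha',\beta)$ is an exit, and it is simple by the maximality of $\alpha'$. Apply Lemma \ref{lem: cd} to this exit and use \eqref{eq: indep}. We find that every point of $P$ is $<\beta$ or $>\alpha'$. No point of $M^+$ is $<\beta$, so (1) follows.

Let $a\in A$. Lemma \ref{lem: exit}, applied to the exit $(u,\alpha',\beta)$ and to $(a,\alpha)\in\RR_{(w,u)}$, gives $\alpha'=\alpha$. So $M^-=\{\alpha\}$. The point $a$ differs from $c$ and $d$, so it shares neither a row nor a column with $\mu$. Suppose that $a\not<\mu$. By inversion we may assume that $\row a>\row\mu$. Let $v=u^{a\alpha}\le w$ and $\gamma=\crn a\alpha\in\Gamma_v$. By \eqref{eq: E} we have $R\subset[\gamma,\beta)\subset E$. Since $R\subset L_{(w,u)}\subset L_{(w,v)}$, the triple $(v,\gamma,\beta)$ is an exit, contrary to the choice of $u$. This proves the first half of (2), and the second follows by upending.

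For (3) it suffices, by upending, to rule out the existence of distinct $a,a'\in A$ together with some $b\in B$. In that situation, (2) and Lemma \ref{lem: x} show that $\Gamma_x$ contains the points
\[
a,\quad a',\quad\gamma_1=\crn\mu\alpha,\quad\gamma_2=\crn\alpha\mu,\quad\gamma_3=\crn\beta\nu,\quad b.
\]
We have $\gamma_3<b$ and $[\gamma_3,b)\subset[\beta,b)\subset D$. So $z=x^{\gamma_3b}$ satisfies $x<z\le w$. The function
\[
r_z-r_w=\one_E+\one_D-\one_{[\gamma_3,b)}
\]
equals $1$ on $[a,\alpha)\cup[a',\alpha)$. Hence $(a,\gamma_1)$ and $(a',\gamma_2)$ belong to $\RR_{(w,z)}$. Both of their rectangles contain $\mu-(1,1)$, where $r_z-r_w=1$, so they define a broken square of $(w,z)$. By Lemma \ref{lem: easy}, $(w,z)$ is not locally tight. This contradicts the assumption that $\Sigma$ is critical.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: crit}]
Let $J$ be the set of rows of the points of
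\[
A\cup M^-\cup\{c,d\}\cup M^+\cup B,
\]
and put $k=\#M^-+1\ge2$ and $l=\#M^++1\ge2$. By Lemmas \ref{lem: w} and \ref{lem: x}, the permutations $x$, $u$ and $w$ agree outside $J$, and
\[
\ell(\Sigma)=\#A+\#B+k+l-1=\#J-1.
\]
By Lemma \ref{lem: pos}, the pattern of $u$ on $J$ is the direct sum of a decreasing permutation of size $\#A$, the permutation $w_{(k,l)}$, and a decreasing permutation of size $\#B$. By Lemma \ref{lem: x}, the pattern of $x$ is $x_\nn$, where $\nn$ is $(\#A,k,l,\#B)$ with the zeros omitted. We read off the pattern of $w$ from Lemma \ref{lem: w}.
\begin{enumerate}
\item If $A=B=\emptyset$ then $w=u$ has the pattern $w_{(k,l)}$.
\item If $\#A=s>0$ and $B=\emptyset$ then $k=2$, and the pattern of $u$ is
\[
s,\dots,1\mid s+l+2,\ s+2\mid s+l+1,\dots,s+3,\ s+1.
\]
Sorting the entries in the positions $1,\dots,s$ and $s+2$ gives $w_{(s,2,l)}$. Here $s+l\ge3$.
\item If $A=\emptyset$ and $\#B=s>0$ then, by upending the previous case, we get $w_{(k,2,s)}$.
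\item If $A$ and $B$ are both nonempty then $\nn=(1,2,2,1)$ and the pattern of $u$ is $153426$. Sorting the positions $1,3$ and the positions $4,6$ gives $351624$.
\end{enumerate}
In every case $\Sigma$ is an exact obstruction of type $\nn$.
\end{proof}

\begin{thebibliography}{KLR}

\bibitem[BB]{BB} A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter groups}, Graduate Texts in Mathematics, vol.~231, Springer, 2005.

\bibitem[BW]{BW} S.~Billey and G.~Warrington, \emph{Maximal singular loci of Schubert varieties in $SL(n)/B$}, Trans. Amer. Math. Soc. \textbf{355} (2003), 3915--3945.

\bibitem[Co]{Co} A.~Cortez, \emph{Singularit\'es g\'en\'eriques et quasi-r\'esolutions des vari\'et\'es de Schubert pour le groupe lin\'eaire}, Adv. Math. \textbf{178} (2003), 396--445.

\bibitem[De]{De} V.~Deodhar, \emph{A splitting criterion for the Bruhat orderings on Coxeter groups}, Comm. Algebra \textbf{15} (1987), 1889--1894.

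\bibitem[Fu]{Fu} W.~Fulton, \emph{Flags, Schubert polynomials, degeneracy loci, and determinantal formulas}, Duke Math. J. \textbf{65} (1992), 381--420.

\bibitem[GR]{GR} V.~Gasharov and V.~Reiner, \emph{Cohomology of smooth Schubert varieties in partial flag manifolds}, J. London Math. Soc. (2) \textbf{66} (2002), 550--562.

\bibitem[Hu]{Hu} A.~Hultman, \emph{Inversion arrangements and Bruhat intervals}, J. Combin. Theory Ser. A \textbf{118} (2011), 1897--1906; arXiv:1010.0515.

\bibitem[KLR]{KLR} C.~Kassel, A.~Lascoux and C.~Reutenauer, \emph{The singular locus of a Schubert variety}, J. Algebra \textbf{269} (2003), 74--108.

\bibitem[La]{La} E.~Lapid, \emph{A tightness property of relatively smooth permutations}, arXiv:1710.06115.

\bibitem[LM]{LM} E.~Lapid and A.~M\'inguez, \emph{Geometric conditions for $\square$-irreducibility of certain representations of the general linear group over a non-archimedean local field}, Adv. Math. \textbf{339} (2018), 113--190.

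\bibitem[LS]{LS} V.~Lakshmibai and C.~S.~Seshadri, \emph{Singular locus of a Schubert variety}, Bull. Amer. Math. Soc. (N.S.) \textbf{11} (1984), 363--366.

\bibitem[Ma]{Ma} L.~Manivel, \emph{Le lieu singulier des vari\'et\'es de Schubert}, Internat. Math. Res. Notices (2001), no.~16, 849--871.

\bibitem[Sj]{Sj} J.~Sj\"ostrand, \emph{Bruhat intervals as rooks on skew Ferrers boards}, J. Combin. Theory Ser. A \textbf{114} (2007), 1182--1198.

\bibitem[UW]{UW} H.~\'Ulfarsson and A.~Woo, \emph{Which Schubert varieties are local complete intersections?}, Proc. Lond. Math. Soc. (3) \textbf{107} (2013), 1004--1052; arXiv:1111.6146.

\bibitem[Wo]{Wo} A.~Woo, \emph{Permutations with Kazhdan--Lusztig polynomial $P_{id,w}(q)=1+q^h$}, with an appendix by S.~Billey and J.~Weed, Electron. J. Combin. \textbf{16} (2009), no.~2; arXiv:0809.2374.

\bibitem[WY]{WY} A.~Woo and A.~Yong, \emph{Governing singularities of Schubert varieties}, J. Algebra \textbf{320} (2008), 495--520; arXiv:math/0603273.

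\end{thebibliography}

\end{document}
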